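# The joint spectrum of the approximation exponents of a linear subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subspace of dimension $d$ of $\mathbb R^n$ has $n-1$ exponents of approximation for the last canonical angle. We describe their joint spectrum, for all $n$ and $d$, by an elementary exchange process. We then prove that this spectrum is semialgebraic if and only if $d(n-d)\le n$. Thus, apart from lines, hyperplanes and planes of $\mathbb R^4$, no finite system of polynomial transference inequalities describes it. We also improve the general lower bounds for the intermediate angles.

## 1. Introduction

### 1.1. Classical Diophantine approximation

The irrationality exponents of irrational numbers fill the interval $[2,+\infty]$. In higher dimension one object carries several exponents, related by transference inequalities, and one asks for all the relations between them. We study this question in Schmidt's theory of approximation of subspaces [S].

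### 1.2. Diophantine approximation of subspaces of $\mathbb R^n$

We use the notation of Joseph [J]. The height $H(B)$ of a rational subspace $B$ is the covolume of $B\cap\mathbb Z^n$. The sines of the canonical angles between $A$ and $B$ are $\psi_1(A,B)\le\psi_2(A,B)\le\cdots$.

Fix $1\le d\le n-1$ and put $m=n-d$. For $A$ of dimension $d$, the exponent $\mu_n(A|e)_j$ is the supremum of the $\mu$ such that $\psi_j(A,B)\le H(B)^{-\mu}$ for infinitely many rational $B$ of dimension $e$. We set it equal to $+\infty$ if $\psi_j(A,B)=0$ for one such $B$. Its infimum over $A$ is $\mathring\mu_n(d|e)_j$.

For the last angle we write
$$\mu_e(A)=\mu_n(A|e)_{\min(d,e)}\qquad(1\le e\le n-1).$$
Taking orthogonal complements gives $\mu_e(A)=\mu_{n-e}(A^\perp)$. Call $A$ *irrational* if it contains no rational line and lies in no rational hyperplane. The *joint spectrum* is
$$\mathcal S(n,d)=\bigl\{(1/\mu_1(A),\dots,1/\mu_{n-1}(A)) : A\text{ irrational of dimension }d\bigr\}\subset\mathbb R^{n-1}.$$

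### 1.3. Known results

**Schmidt, Laurent and Roy.** Schmidt [S] proved the Going-up and Going-down theorems. The second requires the resulting exponent to be at least $1$. For lines, Laurent [L] expressed them as inequalities between the $\mu_e$, and Roy [R2] proved that these inequalities describe the whole spectrum. So $\mathcal S(n,1)$ and $\mathcal S(n,n-1)$ are polytopes.

**Joseph and de Saxcé.** Joseph showed that $\mu_d$ takes every value above an explicit threshold [J, Theorem 6.1]. He also proved a general lower bound for $\mathring\mu_n(d|e)_j$ [J, Theorem 4.1]. De Saxcé [dS] proved the inequality
$$\mu_e(A)\ge\frac{n}{\min(d,e)\,(n-\max(d,e))},\tag{1}$$
conjectured in [J, §1.6], and showed that each $\mu_e$ separately takes every value allowed by (1).

**Guillot.** When $d$ divides $n$, Guillot [G1, G2] constructed subspaces with several prescribed last-angle exponents, and found open sets in certain projections of the joint spectrum. He records the determination of the joint spectrum for $d>1$ as an open problem [G2].

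### 1.4. Main results and plan

A *state* is a point $z=(r_1,\dots,r_d;q_1,\dots,q_m)$ with $\sum r_j=\sum q_i$. We call this common sum $R$. For $e\le d$, let $S_e(z)$ be the sum of the $e$ smallest $r_j$. For $e\ge d$, let it be the sum of the $n-e$ smallest $q_i$. In particular $S_d=R$.

An *exchange at time $s$* chooses a pair with $r_j+q_i\le s$ and performs
$$(r_j,q_i)\longmapsto(s-q_i,\ s-r_j).$$
Both coordinates, and also $R$, increase by the *length* $s-r_j-q_i$.

An *exchange sequence* consists of times $s_0\le s_1\le\cdots$ and states $z_0,z_1,\dots$, where $z_{k+1}$ comes from $z_k$ by an exchange at time $s_k$, and all coordinates tend to $+\infty$.

**Theorem 1.1.** *A family $(\mu_1,\dots,\mu_{n-1})$ is the family of exponents of an irrational subspace of dimension $d$ if and only if there is an exchange sequence with*
$$\mu_e=\limsup_{k\to\infty}\frac{s_k}{S_e(z_k)}\qquad(1\le e\le n-1).$$

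Our main result determines when this description can be replaced by a finite one, like Roy's.

**Theorem 1.2.** *The set $\mathcal S(n,d)$ is semialgebraic if and only if $d(n-d)\le n$. In that case it is a polytope.*

The obstruction already appears with three consecutive exponents, for values of $\mu_d$ arbitrarily close to Schmidt's threshold $1$. For an integer $\ell\ge2$, put
$$\rho=\frac{\ell}{\ell+1},\qquad \sigma=\frac1{2\ell+1},\qquad \alpha=\rho+\sigma,\qquad \beta=\rho\sigma=1-\alpha,\qquad p=\frac{\log\sigma}{\log\rho}.$$
The number $p$ is irrational, because no positive integral power of $1/\rho$ is an integer.

**Theorem 1.3.** *Let $d\ge2$ and $n\ge d+3$, and let $\ell$ be large enough in terms of $n$. Consider the irrational subspaces $A$ of dimension $d$ with*
$$\mu_d(A)=\alpha,\qquad 1/\mu_{d+2}(A)=2\beta/\alpha+\varepsilon .$$
*There are a rational function $\Omega$ and constants $c,C>0$ with the following properties.*

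1. *For all small $\varepsilon>0$, every such $A$ satisfies $\mu_{d+1}(A)\le\Omega(\varepsilon)-c\,\varepsilon^p$.*
2. *For a sequence of $\varepsilon>0$ tending to $0$, some such $A$ satisfies $\mu_{d+1}(A)\ge\Omega(\varepsilon)-C\varepsilon^p$.*

Theorem 1.1 also gives a transference inequality without Schmidt's restriction. It sharpens (1) for $\mu_d$.

**Proposition 1.4.** *If $A$ is irrational, $\mu_d(A)<\infty$ and $1\le e<d$, then*
$$\mu_d(A)\ge\frac n{d(n-d)}+\frac d{e(d-e)}\left(\frac ed-\frac{\mu_d(A)}{\mu_e(A)}\right)^2 .$$

For the other angles we obtain the following bound, as a short deduction from (1).

**Theorem 1.5.** *Let $d+e\le n$, $t=\min(d,e)$ and $1\le j\le t$. Then*
$$\mathring\mu_n(d|e)_j\ge\max\left\{\frac{n(n-j)}{j(n-d)(n-e)},\ \frac{n-t+j}{j(n-d-e+j)}\right\}.$$

The first term exceeds the bound of [J, Theorem 4.1] for all parameters. The second is the bound of [S, Theorem 13], freed from the hypothesis that it be at least $1$. For example, the bound $\mathring\mu_6(3|3)_2\ge5/4$ in the tables of [J] becomes $4/3$. We do not determine the exact value of $\mathring\mu_n(d|e)_j$ for $j<t$.

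Section 2 contains the tools, and Section 3 proves Theorem 1.1. Section 4 proves Theorem 1.3 and the negative part of Theorem 1.2. Section 5 treats planes in $\mathbb R^4$, and Section 6 proves the two lower bounds. Logarithms are in base $2$.

## 2. Some tools

### 2.1. Templates

Let $\pi$ and $\pi'$ be the orthogonal projections on $A$ and $A^\perp$. For $s\ge0$, let $L_A(s)\in\mathbb R^n$ list the logarithms of the successive minima of $\mathbb Z^n$ for the norm $\max(|\pi v|,2^s|\pi'v|)$.

A *template* is a continuous piecewise linear map $P=(P_1\le\dots\le P_n)$ on $[0,\infty)$ such that:

- its slopes lie in $[0,1]$, and $P_1(s)+\dots+P_n(s)=ms$;
- $\Sigma_k=P_1+\dots+P_k$ is convex with integer slopes on each interval where $P_k<P_{k+1}$.

The next theorem is due to Das, Fishman, Simmons and Urbański [DFSU, §4], and extends a theorem of Roy [R1]. We have written $A$ as the graph of a matrix and changed the normalisation linearly.

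**Theorem 2.1.** *For every $A$ there is a template $P$ with $L_A-P$ bounded. For every template $P$ there is an $A$ with $L_A-P$ bounded.*

Note that $A$ is irrational exactly when $P_1(s)$ and $s-P_n(s)$ tend to infinity.

### 2.2. Templates and exchanges

Given an exchange sequence, put $z(s)=z_k$ for $s_{k-1}<s\le s_k$, and $z(s)=z_0$ for $s\le s_0$. Picture $d$ *resting* particles at heights $r_j$ and $m$ *moving* particles at heights $s-q_i$. An exchange stops a moving particle and starts a resting one which is not higher. Hence the ordered heights form a template whose slopes are $0$ and $1$.

Conversely, every template with slopes $0$ and $1$ is produced by exchanges. Indeed, at a break point, convexity says that the number of moving particles below any given level does not decrease. We can therefore match, in increasing order, the particles which stop with lower particles which start.

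Other slopes come from *sliding*. Suppose that $d'\ge1$ resting and $m'\ge1$ moving particles have the same height, and put $n'=d'+m'$. They slide if they rise together at speed $m'/n'$. Their $r$-coordinates then grow at rate $m'/n'$ and their $q$-coordinates at rate $d'/n'$. On a linear piece of any template, each group of equal components rests, moves or slides.

**Lemma 2.2.** *Sliding for a finite time can be replaced by finitely many exchanges, with the same end points and an error at most $1$ in each coordinate, up to ordering.*

*Proof.* It suffices to raise the $n'$ particles by some $h\le1$ in time $n'h/m'$. Use McNaughton's wrap-around rule. Place $n'$ tasks of length $h$ end to end, and cut the resulting segment into $m'$ equal parts. Each of $m'$ carriers performs one part from left to right, raising the corresponding particles at speed $1$.

Each part has length at least $h$. So the two pieces of a cut task do not overlap in time. For the same reason, if a carrier passes directly from one cut task to the next, the first particle is then at least as high as the second. Every other passage either leaves a finished particle or goes to an untouched one. Thus all passages are exchanges. ∎

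We may therefore use sliding freely in constructions. A state is *balanced* at time $s$ if all particles have the same height.

**Lemma 2.3.** *From a state with nonnegative coordinates and sum $R_0$ at time $s_0>0$, one can reach a balanced state in finite time so that, for $s>s_0$:*

1. *$R\ge dms/n$;*
2. *each $\Sigma_k(s)/s$ is nondecreasing;*
3. *$\min q_i$ grows at rate at least $1/n$ once $s\ge2\max(R_0,s_0)$.*

*Proof.* At time $s_0$, exchange until the $m$ lowest particles are moving. All coordinates are then at most $\max(R_0,s_0)$. Wait until $s=\min r_j+\min q_i$. Then let the smallest $r_j$ and the smallest $q_i$ slide, each other coordinate joining the group when it is reached. Both minima grow at rate at least $1/n$, so the process ends, and (3) holds.

Throughout, $r_j+q_i\ge s$ for all pairs, and summing gives (1). The slopes of $P_1,\dots,P_n$ are in nonincreasing order. So $\Sigma_k'\ge km/n\ge\Sigma_k/s$, which gives (2). ∎

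## 3. The exponents of an exchange sequence

As in de Saxcé's work [dS], successive minima must be combined with information on the direction of lattice vectors. Here that information is carried by the resting particles.

Let $H_e(s)$ be the least height of a rational $B$ of dimension $e$ with $\psi_{\min(d,e)}(A,B)\le2^{-s}$. From the definition,
$$1/\mu_e(A)=\liminf_{s\to\infty}\frac{\log H_e(s)}s.\tag{2}$$

**Lemma 3.1.** *Suppose that $L_A$ is at bounded distance from the template $P$ of an exchange sequence. There is a constant $K_0$ such that, for all $e$ and all large $s$,*
$$S_e(z(s-K_0))-K_0\le\log H_e(s)\le S_e(z(s+K_0))+K_0 .$$

*Proof.* By Mahler's duality theorem, $A^\perp$ has the template $(s-P_n,\dots,s-P_1)$. This interchanges $r$ and $q$, so we may assume $e\le d$. Write $r_1(s)\le\dots\le r_d(s)$ for the ordered $r$-coordinates. They are nondecreasing in $s$.

Let $\mathcal N(\xi,\eta)$ count the integer points in the box $|\pi v|\le2^\xi$, $|\pi'v|\le2^{-\eta}$. For $\xi+\eta\ge0$, the standard count in terms of successive minima gives $\log\mathcal N=\Gamma+O(1)$, where
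$$\Gamma(\xi,\eta)=\sum_l\bigl(\xi-P_l(\xi+\eta)\bigr)^+=\sum_j\bigl(\xi-r_j(\xi+\eta)\bigr)^++\sum_i\bigl(q_i(\xi+\eta)-\eta\bigr)^+ .$$
For fixed $\eta$, this function is continuous and piecewise linear in $\xi$, with slope
$$\#\{j: r_j(\xi+\eta)<\xi\}.\tag{3}$$
Let $K$ be a large constant.

*Upper bound.* We choose integer vectors $v_1,\dots,v_e$ in turn. At step $j$, put $\xi=r_j(s)$ and $\eta=s-\xi-K$. By (3),
$$\mathcal N(\xi+K,\eta)\gg2^{jK}\mathcal N(\xi,\eta).\tag{4}$$
Consider the points of the larger box whose projection is within $2^\xi$ of the span of $\pi v_1,\dots,\pi v_{j-1}$. They are covered by $O(2^{(j-1)K})$ translates of half the smaller box, each containing at most $\mathcal N(\xi,\eta)$ integer points. The implied constants do not depend on $K$. So for large $K$ the larger box contains an integer point $v_j$ outside this set.

The vectors $2^{-r_j(s)}\pi v_j$ are bounded, and their exterior product has norm at least $1$. Also $2^{-r_j(s)}|\pi'v_j|\le2^{K-s}$. The span $B$ of the $v_j$ therefore satisfies $\psi_e(A,B)\ll2^{-s}$ and $H(B)\ll2^{S_e(z(s))}$.

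*Lower bound.* Let $\psi_e(A,B)\le2^{-s}$, and let $2^{\xi_1},\dots,2^{\xi_e}$ be the Euclidean successive minima of $B\cap\mathbb Z^n$. Put $\xi=\xi_j$ and $\eta=s-\xi-K$.

The lattice $B\cap\mathbb Z^n$ has a sublattice of rank $j$ with covering radius $O(2^\xi)$. It thus contains $\gg2^{jK}$ points of norm at most $2^{\xi+K}$ whose projections on $A$ are more than $2^{\xi+1}$ apart. The translates of the smaller box by these points are disjoint and lie in twice the larger box. Doubling a box changes $\Gamma$ by $O(1)$, so (4) holds again.

For large $K$, the slope (3) must then exceed $j-1$ somewhere between $\xi$ and $\xi+K$. Hence $r_j(s-K)\le\xi_j+K$. Sum over $j$ and use Minkowski's second theorem. ∎

*Proof of Theorem 1.1.* By Theorem 2.1 and §2.2, every irrational $A$ is related as in Lemma 3.1 to an exchange sequence. Conversely, every exchange sequence is so related to some $A$. This $A$ is irrational, since $H_1$ and $H_{n-1}$ tend to infinity.

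By (2), $1/\mu_e(A)=\liminf S_e(z(s))/s$. On each interval where $z$ is constant, this ratio is smallest at the right end point. ∎

## 4. The case $d(n-d)>n$

Throughout this section, $d\ge2$ and $m\ge3$.

### 4.1. The results

Define
$$w_l=\sigma^{-l}-\rho^{-l},\qquad u_N=\beta w_{2N+1},\qquad v_N=w_2+w_4+\dots+w_{2N},$$
$$Y_N(\gamma)=\frac{w_{2N}/\alpha-\gamma v_N}{u_N+w_{2N}}.$$
Let $T(\theta)=\alpha(1+\theta)$ and, with powers denoting iterates,
$$M(\theta)=T^{d-1}\Bigl(\alpha-\frac\beta{T^{m-3}(\theta)}\Bigr).$$
This rational function has positive derivative on $(0,\infty)$. Finally put
$$\gamma_0=\frac{2\beta}\alpha,\qquad\kappa=\frac1{2(1-\sigma)}.$$

The first proposition is an infinite family of transference inequalities.

**Proposition 4.1.** *Let $0<\gamma\le1/2$. If $A$ is irrational, $\mu_d(A)\le\alpha$ and $\mu_{d+2}(A)\le1/\gamma$, then for every $N\ge1$,*
$$\mu_{d+1}(A)\le M\Bigl(\frac{1-\gamma}{Y_N(\gamma)}\Bigr).$$

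The second shows that they are nearly attained.

**Proposition 4.2.** *Let $\ell$ be large. For every large $N$ there are $\varepsilon_N\asymp\rho^{2N}$ and an irrational $A$ with $\mu_d(A)=\alpha$, $1/\mu_{d+2}(A)=\gamma_0+\varepsilon_N$ and*
$$\mu_{d+1}(A)\ge M\Bigl(\frac{1-\gamma_0-\varepsilon_N}{1/2-\kappa\varepsilon_N+O(\sigma^{2N})}\Bigr).$$

### 4.2. Proof of Proposition 4.1

The numbers $\rho$ and $\sigma$ are the roots of $X^2-\alpha X+\beta$. Hence
$$w_{l-1}=\alpha w_l-\beta w_{l+1},\qquad 0\le w_l\le\sigma w_{l+1}.$$
Since $1-\sigma^2\ge\alpha$, it follows that
$$u_N\ge\rho w_{2N},\qquad w_{2N}\le v_N\le w_{2N}/\alpha.\tag{5}$$
We shall also use $\rho\ge2/3$ and $\alpha\ge13/15$.

Take an exchange sequence for $A$. Evaluate all quantities at $(z_k,s_k)$, and write $f\preceq g$ for $f\le g+o(R)$ as $k\to\infty$. The hypotheses give $s\preceq\alpha R$, and $\gamma s\preceq W$ for every sum $W$ of $m-2$ of the $q_i$. We use the following principle repeatedly.

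> $(*)$ If a linear form is at least $-o(R)$ just after each exchange which decreases it, then it is $\succeq0$.

Indeed, look back to the last such exchange, and recall that $R$ increases to infinity.

**Step 1.** The form $R-r_j-q_i$ decreases only in the exchange $(r_j,q_i)$. Its new value is then the old value of $R-s$, which is eventually positive. So
$$r_j+q_i\preceq R\qquad\text{for all }j,i.\tag{6}$$

**Step 2.** Let $x,y$ be any two distinct $r$-coordinates, and $Z$ the sum of the others. Let $q,q'$ be any two distinct $q$-coordinates, and $W$ the sum of the others. We show by induction on $N$, for all these choices at once, that
$$F_N:=u_Nx-w_{2N}y+v_N(W+Z)\succeq0 .$$
This is clear for $F_0=\beta w_1x$.

For $N\ge1$, write $w,w',w'',v$ for $w_{2N},w_{2N-1},w_{2N-2},v_N$. Put
$$\begin{aligned}G&=F_N-w(\alpha R-y-q')\\&=(\alpha w-w')x-\alpha wq+\beta wq'+(v-\alpha w)W+vZ.\end{aligned}\tag{7}$$
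As $v\ge w$, only the exchanges $(x,q)$ and $(y,q)$ can decrease $G$.

The exchange $(x,q)$ decreases $G$ by $w'$ times its length, and this length is $\preceq\alpha R-x-q$. The recurrence gives the identity
$$G-w'(\alpha R-x-q)=F_{N-1}+(w-w')(R-y-q)+(w'-w'')Z.\tag{8}$$
The right side is $\succeq0$, by induction and (6).

After the exchange $(y,q)$, the new value of $q$ is $s-y\preceq x+Z-\beta R$. Moreover $q'+W=R-q\succeq x$ and $R\ge x$. So the new value of $G$ is
$$\succeq-w'x+\alpha\beta wR+\beta w(q'+W)\succeq\sigma w\bigl((1+\alpha)\rho-1\bigr)x\ge0 .$$

Thus $G\succeq0$ by $(*)$. Finally, $F_N$ decreases only in the exchanges $(y,q')$ and $(y,q)$. After the first, its new value is $\succeq G$, and the second is symmetric. So $F_N\succeq0$.

**Step 3.** Fix $N\ge1$, and put $u=u_N$ and $\theta=(1-\gamma)/Y_N(\gamma)$. By (5), $v+w\le2(u+w)$. Step 2 therefore gives
$$(u+w)(x+2Z)\succeq wR-vW\succeq\frac{ws}\alpha-vW\succeq\frac{w/\alpha-\gamma v}{1-\gamma}\,(s-W).$$
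For the last inequality, the difference of the two sides is $(w/\alpha-v)(W-\gamma s)/(1-\gamma)$. Hence
$$s-W\preceq\theta(x+2Z).\tag{9}$$
Note that $\theta\ge\alpha(1+\rho)/2>1/2$, by (5).

**Step 4.** Let $q_I=\sum_{i\in I}q_i$. We show by descending induction on $|I|\le m-3$ that
$$y-q_I\preceq T^{m-3-|I|}(\theta)\,(x+2Z).$$
By $(*)$, it suffices to check this after an exchange $(y,q_i)$ with $i\notin I$. The left side is then $s-q_{I'}$, where $I'=I\cup\{i\}$. If $|I|=m-3$, use (9). Otherwise use the induction hypothesis and
$$s-q_{I'}\preceq\alpha(R-q_{I'})=\alpha\bigl(x+Z+(y-q_{I'})\bigr).$$
Taking $I=\emptyset$ gives $y\preceq\theta'(x+2Z)$, where $\theta'=T^{m-3}(\theta)>1/2$.

**Step 5.** Put $\theta''=\alpha-\beta/\theta'>0$ and $r_J=\sum_{j\in J}r_j$. We show by descending induction on $|J|\le d-2$ that, for each $q$-coordinate $q$,
$$q-(1+\beta)r_J\preceq T^{d-2-|J|}(\theta'')\,(R-q).$$
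It suffices to check this after an exchange $(r_j,q)$ with $j\notin J$. Such an exchange leaves $R-q$ unchanged, and the left side becomes $\preceq\alpha R-r_j-(1+\beta)r_J$.

If $|J|=d-2$, write $x=r_j$ and $Z=r_J$. By Step 4 and (6), this bound is
$$\alpha y-\beta(x+2Z)\preceq\theta''y\preceq\theta''(R-q).$$
If $|J|<d-2$, it is at most $\alpha\bigl(R-(1+\beta)r_{J\cup\{j\}}\bigr)$, because $\alpha(1+\beta)\le1$. Write $R=(R-q)+q$ and use the induction hypothesis.

Taking $J=\emptyset$, we get $s\preceq\alpha R\preceq T^{d-1}(\theta'')(R-q)$ for every $q$. That is, $s\preceq M(\theta)S_{d+1}$. The same inequality shows that $R=O(S_{d+1})$, so Theorem 1.1 gives the proposition. ∎

### 4.3. Proof of Proposition 4.2

**A finite sequence of exchanges.** Start at time $1$ from the state $z^*$ whose nonzero coordinates are
$$(x,y)=(1/2,\,2/3),\qquad(q,q',q'')=(1/2,\,1/3,\,1/3).$$
Perform the following exchanges, each at time $\alpha R$, where $R$ is the current sum.

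- **(a)** Exchange $(x,q)$ and then $(y,q')$. Do this $N$ times.
- **(b)** Exchange $(y,q'')$. Then exchange $y$ with each of the $m-3$ zero $q$-coordinates.
- **(c)** Exchange $(x,q)$. Then exchange each of the $d-2$ zero $r$-coordinates with $q$. Finally wait until time $\alpha R$.

To study (a), put $a=\alpha R-x-q$ and $b=\alpha R-y-q'$. Initially $a=b=a_0:=7\alpha/6-1>0$. The exchange $(x,q)$ has length $a$ and replaces $(a,b)$ by $(a',b')=(-\beta a,\ b+\alpha a)$. Thus
$$a'+\tau b'=\tau(b+\tau a)\qquad\text{for }\tau\in\{\rho,\sigma\}.$$
If $a>0$ and $b+\sigma a>0$, then $b'>0$ and $a'+\sigma b'>0$. The exchange $(y,q')$ is symmetric. So all lengths in (a) are positive, and at the end of (a),
$$b+\tau a=(1+\tau)a_0\tau^{2N}\qquad(\tau=\rho,\sigma).\tag{10}$$

Throughout (a), we have $x=q$ and $a+b=q''-2\beta R$. Let $s^*$ be the time of the first exchange in (b). By (10), $s^*$ tends to $\alpha/(6\beta)$ as $N\to\infty$. At that time,
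$$\frac{q''}{s^*}=\gamma_0+\varepsilon_N,\qquad\varepsilon_N:=\frac{a+b}{s^*}\asymp\rho^{2N},$$
$$\frac x{s^*}=\frac12-\frac a{2s^*}=\frac12-\kappa\varepsilon_N+\frac{\kappa(b+\sigma a)}{s^*}=\frac12-\kappa\varepsilon_N+O(\sigma^{2N}).\tag{11}$$

As $N\to\infty$ and then $\ell\to\infty$, we have $\alpha\to1$ and
$$(x,y;q,q',q'')/s^*\longrightarrow(\tfrac12,\tfrac12;\tfrac12,\tfrac12,0).$$
In this limit, and in units of $s^*$, the lengths in (b) equal $1/2$. The first length in (c) is $(m-2)/2$ and the others are $(m-1)/2$. So for large $\ell$ and $N$, all lengths are positive and the final value of $R$ is $O_n(s^*)$. Moreover $S_{d+2}\ge s^*/3$ after the first exchange in (b).

That exchange makes $y/x$ equal to $\theta:=(s^*-q'')/x$, and each later exchange in (b) applies $T$ to this ratio. The first exchange in (c) makes $q/(R-q)$ equal to $\alpha-\beta/T^{m-3}(\theta)$, since $R-q=y$. Each later one applies $T$ to this ratio. At the final time, therefore,
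$$\frac s{S_{d+1}}\ge\frac{\alpha R}{R-q}=M(\theta).\tag{12}$$

**Repetition.** We now build an infinite sequence in rounds. Round $k$ starts from a balanced state at a time $t_k>0$.

First let the groups $\{x,q\}$ and $\{y,q',q''\}$ slide until time $kt_k$, the other coordinates being fixed. The velocity is $z^*$, so the state divided by the time tends to $z^*$ as $k\to\infty$. Next perform (a), (b) and (c). All lengths are positive for large $k$, by continuity, and we begin with such a $k$. Finally return to a balanced state by Lemma 2.3. By Lemma 2.2 and Theorem 1.1, this defines an irrational subspace $A$.

During the sliding and the return, $R\ge7s/6>s/\alpha$, because $dm/n\ge6/5$. During (a)–(c), we have $s\le\alpha R$, with equality at each exchange. Hence $\mu_d(A)=\alpha$.

During the sliding, $S_{d+2}\ge s/n$. From the first exchange in (b) to the end of the round, $S_{d+2}\ge c_ns$, by the estimates above and Lemma 2.3(3). Here $c_n>0$ depends only on $n$. Take $\ell$ so large that $\gamma_0<\min(c_n,1/n)$. Then, for large $N$ and $k$, the minimum of $S_{d+2}/s$ in round $k$ is reached just before (b), and it tends to $\gamma_0+\varepsilon_N$. This determines $\mu_{d+2}(A)$.

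The bound on $\mu_{d+1}(A)$ follows from (11) and (12). ∎

### 4.4. Proof of Theorem 1.3

Put
$$\Omega(\varepsilon)=M\Bigl(\frac{1-\gamma_0-\varepsilon}{1/2-\kappa\varepsilon}\Bigr).$$
Since $\sigma^{2N}=(\rho^{2N})^p$, part (2) follows from Proposition 4.2.

For part (1), consider the point
$$x=q=1/2,\qquad y=1/\alpha-1/2,\qquad q'=1-y,\qquad W=\gamma_0,\qquad Z=0.$$
There (7) and (8) give $F_N=F_{N-1}=\dots=\beta w_1/2$. Equivalently,
$$Y_N(\gamma_0+\varepsilon)=\frac12-\frac{\varepsilon v_N+\beta w_1/2}{u_N+w_{2N}}.$$
We have
$$u_N+w_{2N}=(1+\rho)\sigma^{-2N}-(1+\sigma)\rho^{-2N},\qquad v_N=\frac{\sigma^{-2N}-1}{1-\sigma^2}-\frac{\rho^{-2N}-1}{1-\rho^2}.$$
As $(1+\rho)(1+\sigma)=2$, it follows that
$$v_N=\kappa(u_N+w_{2N})-c_1\rho^{-2N}+O(1),\qquad c_1=\frac{1+\sigma}2\Bigl(\frac1{1-\rho}-\frac1{1-\sigma}\Bigr)>0 .$$

For small $\varepsilon$, take the least $N$ with $c_1\varepsilon\rho^{-2N}\ge\beta w_1$. Then $\sigma^{2N}\asymp\varepsilon^p$, and
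$$Y_N(\gamma_0+\varepsilon)\ge1/2-\kappa\varepsilon+c_2\varepsilon^p$$
with $c_2>0$. Since $M'>0$, Proposition 4.1 gives part (1). ∎

### 4.5. The spectrum is not semialgebraic

The condition $d(n-d)>n$ means that $\min(d,m)\ge2$ and $\max(d,m)\ge3$. By duality we may assume $d\ge2$ and $m\ge3$.

Suppose that $\mathcal S(n,d)$ is semialgebraic. Let $f(\varepsilon)$ be the infimum of $\Omega(\varepsilon)-\mu_{d+1}(A)$ over the subspaces considered in Theorem 1.3. By the Tarski–Seidenberg theorem, $f$ is semialgebraic. Its domain accumulates at $0^+$, so it contains an interval $(0,\varepsilon_0)$ on which $f>0$.

Puiseux expansion gives $f(\varepsilon)\sim c'\varepsilon^{p'}$ with $c'>0$ and $p'$ rational. Theorem 1.3 forces $p'=p$, which is irrational. This is a contradiction. ∎

## 5. In $\mathbb R^4$

If $d(n-d)\le n$, then $d\in\{1,n-1\}$ or $(n,d)=(4,2)$. In view of Roy's theorem [R2], the following proposition completes the proof of Theorem 1.2.

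**Proposition 5.1.** *The set $\mathcal S(4,2)$ consists of the $(\lambda_1,\lambda_2,\lambda_3)$ such that*
$$\max\bigl(0,\tfrac32\lambda_2-1\bigr)\le\lambda_e\le\tfrac12\lambda_2\qquad(e=1,3).$$

*Proof.* The necessity amounts to Schmidt's transference theorems; here is a direct argument. The upper bounds follow from $S_1,S_3\le R/2$.

For the lower bounds, $\Sigma_2\le\frac23(2s-P_4)\le\frac23(s+S_3)$. Hence $\liminf\Sigma_2/s\le\frac23(1+\lambda_3)$. If this bound is less than $1$, the lower limit is approached at times when $\Sigma_2$ has slope $0$. At such times $\Sigma_2=S_2$, so $\lambda_2\le\frac23(1+\lambda_3)$. If the bound is at least $1$, the same inequality follows from (1). The case $e=1$ is dual.

Conversely, put $\varphi=(\frac12-\lambda_1,\,1-\lambda_2,\,\frac12-\lambda_3)$. The inequalities give $\varphi_2/2\le\varphi_1,\varphi_3\le3\varphi_2/2$. From a balanced state, consider three motions:

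1. fix one $r_j$ and let the other three coordinates slide;
2. wait;
3. fix one $q_i$ and let the other three coordinates slide.

Along them, the vector $(\frac12,1,\frac12)-(S_1,S_2,S_3)/s$ is proportional to $(3,2,1)$, $(1,2,1)$ and $(1,2,3)$ respectively. Stop motion $e$ when the $e$-th coordinate of this vector equals $(1-1/k)\varphi_e$. The other coordinates are then at most those of $\varphi$.

Now return to a balanced state by Lemma 2.3. We always have $(S_1,S_2,S_3)\ge(\Sigma_1,\Sigma_2,\Sigma_3-s)$, with equality during the three motions. So by Lemma 2.3(2), the bound by $\varphi$ persists during the return.

Do this for $e=1,2,3$ and every $k\ge1$, inserting a unit of time of balanced sliding after each return. Theorem 1.1 gives the required subspace. ∎

## 6. Lower bounds

*Proof of Proposition 1.4.* Take an exchange sequence for $A$, and let $E=\sum r_j^2+\sum q_i^2$. An exchange of length $\Delta$ increases $E$ by $2s\Delta$, and increases $R^2$ by at least $2R\Delta$. Hence $E\le(\mu_d+o(1))R^2$.

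Put $\theta=S_e/R\le e/d$. The Cauchy–Schwarz inequality gives
$$\frac E{R^2}\ge\frac1m+\frac{\theta^2}e+\frac{(1-\theta)^2}{d-e}=\frac n{dm}+\frac d{e(d-e)}\Bigl(\frac ed-\theta\Bigr)^2 .$$
By Theorem 1.1, $\liminf\theta\le\mu_d/\mu_e\le e/d$. The result follows. ∎

*Proof of Theorem 1.5.* Apply Minkowski's theorem in $\mathbb Z^n/(B\cap\mathbb Z^n)$. It shows that a rational $B$ of dimension $k$ lies in a rational subspace of dimension $k+1$ and height $\ll H(B)^{(n-k-1)/(n-k)}$. This is Schmidt's Going-up argument. Enlarging $B$ does not increase $\psi_j$, so by (1),
$$\mu_n(A|e)_j\ge\frac{n-j}{n-e}\,\mu_j(A)\ge\frac{n(n-j)}{j(n-d)(n-e)}.$$

Put $f=n-d-e+j$. A coordinate subspace of dimension $n-d+j$ contains a subspace $A'\subset A$ of dimension $j$. Applying (1) to $A'$ inside it gives
$$\mu_n(A|e)_j\ge\frac{n-d+j}{jf}.$$
This step does not use $d+e\le n$. Since $\psi_j(A,B)=\psi_f(A^\perp,B^\perp)$ and $H(B^\perp)=H(B)$, we may also apply it to $A^\perp$. This gives $\mu_n(A|e)_j\ge(n-e+j)/(jf)$. ∎

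## References

[DFSU] T. Das, L. Fishman, D. Simmons, M. Urbański, *A variational principle in the parametric geometry of numbers*, Adv. Math. 437 (2024); arXiv:1901.06602.

[dS] N. de Saxcé, *Rational approximations to linear subspaces*, Ann. of Math. 203 (2026), no. 3.

[G1] G. Guillot, *Independence of the Diophantine exponents associated with linear subspaces*, arXiv:2406.07082.

[G2] G. Guillot, *Construction of subspaces with known Diophantine exponents for the last angle*, arXiv:2406.19118.

[J] E. Joseph, *Approximation rationnelle de sous-espaces vectoriels*, doctoral thesis, 2021; arXiv:2101.07648.

[L] M. Laurent, *On transfer inequalities in Diophantine approximation*, in *Analytic Number Theory: Essays in Honour of Klaus Roth*, Cambridge Univ. Press, 2009, 306–314.

[R1] D. Roy, *On Schmidt and Summerer parametric geometry of numbers*, Ann. of Math. 182 (2015), 739–786.

[R2] D. Roy, *Spectrum of the exponents of best rational approximation*, Math. Z. 283 (2016); arXiv:1410.1007.

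[S] W. M. Schmidt, *On heights of algebraic subspaces and diophantine approximations*, Ann. of Math. 85 (1967), 430–472.
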